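# A positive Mirzakhani recursion for all κ classes, and the large genus asymptotics of higher Weil–Petersson volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Xu derived Mirzakhani's recursion from the Witten–Kontsevich theorem, extended it to all κ classes, and conjectured that the coefficients of the extended recursion are positive. We prove a stronger form of this conjecture. We then use positivity to solve the recursion in large genus, to all orders and uniformly over all monomials in κ classes. The Mirzakhani–Zograf asymptotics, with its recently determined constant, and the Guo–Yang–Zagier asymptotics of primitive ψ numbers are special cases of the leading term.

## 1. Introduction

Let $b=(b_1,b_2,\dots)$ be a finitely supported sequence of nonnegative integers. Put
$$|b|=\sum ab_a,\qquad \ell(b)=\sum b_a,\qquad b!=\prod b_a!,\qquad s^b=\prod s_a^{b_a},\qquad \kappa^b=\prod\kappa_a^{b_a}.$$
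The $\kappa_a$ are the Arbarello–Cornalba classes. We also write $\psi^d=\prod\psi_i^{d_i}$ and $s\kappa=\sum s_a\kappa_a$. For $c>0$ define
$$\Phi_c=\sum_b\frac{(-1)^{\ell(b)}s^b}{b!\,2^{|b|}(c)_{|b|}},\qquad (c)_k=c(c+1)\cdots(c+k-1).$$

### Previous results

Liu and Xu [LX1] deduced Mirzakhani's recursion [Mi], in the form given by Mulase and Safnuk [MS], from the Witten–Kontsevich theorem. They extended it to all the numbers $\int_{\overline{\mathcal M}_{g,n}}\kappa^b\psi^d$ ([LX1, Theorem 3.3], [LX2]). The coefficients $\alpha_b$ of the extended recursion are given by
$$\sum_b\alpha_b\,s^b/b!=1/\Phi_{3/2}.$$
They conjectured that the reciprocal of
$$\sum_b(-1)^{\ell(b)}\,\omega_{|b|}\,s^b/b! \tag{1}$$
has positive coefficients when $\omega_k$ is $1/(2k+1)!!$, $1/(2k-1)!!$ or $1/k!$. The first case says that $\alpha_b>0$. For $\kappa_1$ alone this is classical. I know of no earlier proof in general.

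The best results on the solution of the recursion in large genus are the following.

* **Only ψ classes.** Aggarwal [Ag] found the leading term for $n=o(\sqrt g)$, and Eynard et al. [E1] found all corrections for fixed $n$. Guo, Yang and Zagier [GYZ, Theorem 1] obtained relative error $O(1/g)$ uniformly in $n$ and in $d_i\ge1$.
* **The class $\kappa_1$.** Mirzakhani and Zograf [MZ] expanded the Weil–Petersson volumes up to an unknown constant. In 2026, Wang et al. [W] and Liu and Xu [LX3] proved that the constant is $1/\sqrt\pi$, using Painlevé I. The expansion in [W] is uniform in the number of cusps. That paper also determines all ratios of adjacent coefficients of $V_{g,1}(L)$, with error $O(g^{-1/8})$. The paper [LX3] treats a one-parameter family of spectral curves joining the cubic curve to the sine curve.

None of these results covers general monomials in κ classes. The formula expressing such monomials through ψ numbers is an alternating sum, so estimates for ψ numbers do not transfer directly.

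### New results

**Theorem 1.** *For every $c>0$, every nonconstant coefficient of $-\log\Phi_c$ is strictly positive. Hence every coefficient of $\Phi_c^{-t}$ is strictly positive for all $t>0$.*

Taking $t=1$ and $c=3/2,\ 1/2,\ 1$ proves the three Liu–Xu conjectures. In the last case one rescales $s_a\mapsto2^as_a$.

The case $c=5/2$ governs the solution of the recursion. Put
$$Q=\frac1{\Phi_{5/2}}=\Big(\sum_b\frac{3\,(-1)^{\ell(b)}s^b}{b!\,(2|b|+3)!!}\Big)^{-1}.$$

**Theorem 2.** *For every $n_0$ there is a constant $K$ with the following property. Let $g\ge2$, $n\ge0$ and $X=2g-2+n$. Suppose that at most $n_0$ of $d_1,\dots,d_n$ are zero and that $|b|+\sum d_i=3g-3+n$. Then*
$$\int_{\overline{\mathcal M}_{g,n}}\kappa^b\psi^d=\frac{3^X\,(X-1)!\;b!\,[s^b]Q^X}{\pi\,4^g\prod(2d_i+1)!!}\,(1+\varepsilon),\qquad|\varepsilon|\le\frac Kg.$$

There is no restriction on the number or the degrees of the κ classes. The case $b=0$, $n_0=0$ is [GYZ, Theorem 1]. For $\kappa_1$ alone and fixed $n$, Theorem 2 gives every coefficient of Mirzakhani's polynomial $V_{g,n}(L)$ with relative error $O(1/g)$.

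To state the full expansion, take variables $T_p$ indexed by odd $p\ge1$, and write $\partial_p=\partial/\partial T_p$. Define
$$F=\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\int_{\overline{\mathcal M}_{g,n}}e^{s\kappa}\prod_{i=1}^n\sum_{d\ge0}(2d+1)!!\,T_{2d+1}\psi_i^d,\qquad Z=e^F.$$
Give $s_a$ degree $a$, and let $[f]_k$ be the part of $f$ of degree $k$. Write $f\preceq f'$ for coefficientwise inequality, and $|f|$ for the coefficientwise absolute value. Let $[z]$ be the vector $(z^{-p}/p)_p$, and let CT denote the constant term in $z$. Put
$$A(z)=\frac23\sum_k[\Phi_{5/2}]_k\,z^{2k+3},\qquad \mathcal Vf=e^{2\sum T_pz^p}f(T-2[z]),\qquad\sum_j\hbar^jH_j=\frac{\mathcal VZ}{Z}.$$
Each $H_j$ involves only the finitely many intersection numbers with $2g-2+n\le j$.

**Theorem 3.** *For all $n,J\ge0$ there is a constant $K$ such that, whenever $X=2g-2+n\ge J+2$ and $m_i=2d_i+1$,*
$$\Big|\prod_i m_i!!\int_{\overline{\mathcal M}_{g,n}}e^{s\kappa}\psi^d-\frac1{4\pi}\sum_{j=0}^J\Gamma(X-j)\operatorname{CT}\frac{\partial_{m_1}\cdots\partial_{m_n}H_j|_{T=0}}{A(z)^{X-j}}\Big|\preceq\frac K{X^{J+1}}\Big(\frac32\Big)^X\Gamma(X)\,Q^X.$$

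The term $j=0$ is $\frac{2^n}{4\pi}(3/2)^X\Gamma(X)[Q^X]_D$, where $D=3g-3+n-\sum d_i$. So the relative error is $O(g^{-J-1})$ for every individual intersection number, uniformly in $b$ and $d$.

**Corollary 4.** *Fix real numbers $s_a\ge0$, finitely many and not all zero, and let $\delta=\gcd\{a:s_a>0\}$. Then $A$ has a least positive critical point $z_0$, and $A''(z_0)<0$. For fixed $n$ and $d$, as $g\to\infty$ with $\delta\mid D$,*
$$\int_{\overline{\mathcal M}_{g,n}}e^{s\kappa}\psi^d=\frac{\delta\,\Gamma(X)\,A(z_0)^{1/2-X}}{(2\pi)^{3/2}\,z_0\sqrt{X\,|A''(z_0)|}}\prod_i\frac{2z_0^{2d_i+1}}{(2d_i+1)!!}\,\big(1+O(1/g)\big).$$

For $s=(2\pi^2,0,\dots)$ we have $A'(z)=z\sin(2\pi z)/\pi$, $z_0=1/2$ and $A(z_0)=1/(4\pi^2)$. This recovers
$$V_{g,n}\sim\frac{(2g-3+n)!\,(4\pi^2)^{2g-3+n}}{\sqrt{\pi g}}.$$

These theorems do not cover an unbounded number of indices $d_i=0$. That regime is treated in [GYZ] for ψ numbers and in [W] for ordinary volumes.

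**Method.** The proofs use none of the asymptotic theorems above. We construct an approximate solution of the recursion and show, using Theorem 1, that the recursion does not amplify its error.

Several ideas come from earlier work. The operator $\mathcal V$ is the KdV vertex operator, whose commutation with the Virasoro operators is classical (see [ASM]). The form of the approximate solution is suggested by instanton predictions such as [E2]. Reading the ψ recursion as a random walk on the number of points is due to Aggarwal [Ag]. Positive recursion kernels also play a central role in [LX3, W].

## 2. Positivity

Let $\theta=\sum as_a\,\partial/\partial s_a$. It multiplies $[f]_k$ by $k$.

**Proof of Theorem 1.** Since $(c)_k(1+k/c)=(c+1)_k$, we have $\Phi_c=(1+\theta/c)\Phi_{c+1}$. With $\Lambda_c=-\log\Phi_c$, this reads
$$\Phi_c=\Phi_{c+1}\,(1-\theta\Lambda_{c+1}/c). \tag{2}$$
Taking logarithms,
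$$\Lambda_c=(1+\theta/c)\Lambda_{c+1}+\sum_{j\ge2}\frac1j\,(\theta\Lambda_{c+1}/c)^j. \tag{3}$$

Let $k=|b|$ and $f_b(c)=2^k(c)_k[s^b]\Lambda_c$. We prove $f_b(c)>0$ for all $c>0$ by induction on $\ell(b)$. If $\ell(b)=1$, then $f_b=1$.

Let $\ell(b)\ge2$. The coefficient of $s^b$ in the last sum of (3) involves only shorter monomials, so it is strictly positive by induction. Hence $f_b(c)>f_b(c+1)$.

After the substitution $s_a\mapsto(2c)^as_a$, the series $\Phi_c$ tends coefficientwise to $\exp(-\sum s_a)$ as $c\to\infty$. The logarithm of this limit is linear, so $f_b(c)\to0$. Thus the sequence $f_b(c),f_b(c+1),\dots$ decreases strictly to $0$, and $f_b(c)>0$. ∎

**Remark.** Liu and Xu also asked for general sufficient conditions. The computation (3) shows that $1+\theta/c$ preserves the property $-\log f\succeq0$. So the reciprocal of (1) has nonnegative coefficients whenever $\omega_k$ is a pointwise limit of sequences $r^k\prod_i(1+k/c_i)$ with $r,c_i>0$.

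From now on put
$$B=\Phi_{3/2},\qquad\beta=1/B,\qquad\lambda=\tfrac23\,\theta\log Q\succeq0,\qquad R_X=3^X\Gamma(X)Q^X,$$
and write $B_k=[B]_k$ and $\beta_k=[\beta]_k$. By (2), $\beta=Q/(1-\lambda)\succeq Q$. Together with $R_X=3(X-1)QR_{X-1}$ and $\log Q\succeq0$, this gives
$$\beta\,\big(3(X-1)-2\theta\big)R_{X-1}=R_X,\qquad R_X\preceq3(X-1)\beta R_{X-1},\qquad|\Phi_{5/2}|\preceq Q. \tag{4}$$

Write $f_{\ge h}=\sum_{k\ge h}[f]_k$.

**Lemma 5.** *Fix an integer $h\ge1$ and put $G=\big(Q^h(1+\lambda)^h\big)_{\ge h}$. For large integers $X$:*

1. *In degrees at most $3X/2$, we have $GR_X\preceq2^he^{3h/2}R_X$ and $Q^2R_{X-1}\preceq21R_{X-1}$.*
2. *$(\beta R_{X-1})_{\ge h}\preceq2X^h\,G\beta R_{X-1}$.*

*Proof.* (1) By Theorem 1, $[s^b]Q^t$ is a polynomial in $t$ of degree at most $|b|$ with nonnegative coefficients. So $[Q^{t'}]_k\preceq(t'/t)^k[Q^t]_k$ for $t'\ge t>0$. Also $\lambda Q^X=\frac2{3X}\theta Q^X\preceq Q^X$ in degrees at most $3X/2$. Both claims follow, since $e^3<21$.

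(2) We have $\beta Q^{X-1}=Q^X/(1-\lambda)$, and
$$\frac1{1-\lambda}\preceq(1+\lambda)^h+\frac{\lambda^h}{1-\lambda},\qquad\lambda^h\preceq G.$$
Expand each of the $X+1$ factors of $(1+\lambda)^h\cdot Q\cdots Q$ into homogeneous parts. In any term of degree at least $h$, the first factor and some $h$ of the others already have total degree at least $h$. Hence $\big((1+\lambda)^hQ^X\big)_{\ge h}\preceq\binom XhGQ^{X-h}$, and the claim follows. ∎

## 3. The recursion and an approximate solution

### 3.1. Standard facts

Write $Z=\sum\hbar^XZ_X$ and $F=\sum\hbar^XF_X$. Give $T_p$ *weight* $p$ and $s_a$ weight $2a$. By the dimension constraint, $Z_X$ and $F_X$ are polynomials of weight $3X$. Their coefficients are nonnegative, because the ψ classes and the relative log canonical class of the universal curve are nef. A superscript $0$ denotes the specialization $s=0$.

For odd $m\ge1$ put
$$\mathcal L_m=\sum_ppT_p\partial_{p+m-3}+\frac12\sum_{p+r=m-3}\partial_p\partial_r+\frac{\delta_{m,3}}8+\frac{\delta_{m,1}}2T_1^2,\qquad\partial_{-1}=0.$$
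The Witten–Kontsevich theorem in Virasoro form [Ko, DVV] and the dilaton equation state that
$$\partial_mZ^0_X=\mathcal L_mZ^0_{X-1},\qquad\tfrac13\partial_3Z^0_X=\big(X-1+\tfrac1{24}\big)Z^0_{X-1}.$$
The κ classes are obtained by a shift of variables ([MaZ], [LX2, Theorem 4.4]):
$$Z=e^{\Delta/\hbar}Z^0,\qquad\Delta=-\sum_{i\ge1}\frac{B_i}{2i+3}\partial_{2i+3}. \tag{5}$$
Put $\mathcal B_m=\sum_{i\ge0}B_i\partial_{m+2i}$ and $\mathcal P=\frac13\partial_3-\Delta=\frac13\sum_i[\Phi_{5/2}]_i\,\partial_{2i+3}$. The shift turns the two equations above into
$$\mathcal B_mZ_X=\mathcal L_mZ_{X-1},\qquad\mathcal PZ_X=\big(X-1+\tfrac1{24}\big)Z_{X-1}. \tag{6}$$
Since $\partial_m=\sum_k\beta_k\mathcal B_{m+2k}$, we obtain
$$\partial_mZ_X=\sum_k\beta_k\mathcal L_{m+2k}Z_{X-1}.$$
This is the Liu–Xu recursion, written for possibly disconnected curves. In this form it is linear.

### 3.2. The approximate solution

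For a polynomial $f$ in $T,s$ and an integer $Y\ge1$, put
$$E_Y[f]=\Gamma(Y)\operatorname{CT}\big(A^{-Y}\mathcal Vf\big).$$
The operator $E_Y$ raises weight by $3Y$. Fix $J$, and for $X>J$ define
$$\widetilde Z_X=\frac1{4\pi}\sum_{j=0}^JE_{X-j}[Z_j],\qquad\mathcal E_X=Z_X-\widetilde Z_X.$$

**Lemma 6.** *For $X\ge J+2$,*
$$\partial_m\mathcal E_X=\sum_k\beta_k\mathcal L_{m+2k}\mathcal E_{X-1}+\frac1{4\pi}E_{X-J-1}[\partial_mZ_{J+1}], \tag{7}$$
$$\big(X-1+\tfrac1{24}\big)\mathcal E_{X-1}=\mathcal P\mathcal E_X-\frac{J+1/24}{4\pi}E_{X-J-1}[Z_J]. \tag{8}$$

*Proof.* From the definition of $\mathcal V$,
$$\partial_p\mathcal V=\mathcal V(\partial_p+2z^p),\qquad T_p\mathcal V=\mathcal V(T_p+2z^{-p}/p),$$
$$z\partial_z\mathcal V=2\sum_p\big(pz^pT_p\mathcal V+z^{-p}\mathcal V\partial_p\big).$$
These identities give
$$[\mathcal L_m,\mathcal V]=z\partial_z(z^{m-3}\mathcal V).$$
Indeed, the first sum in $\mathcal L_m$ produces all terms of $z^{m-3}\cdot z\partial_z\mathcal V$, except those in $\mathcal V\partial_p$ with $p<m-3$ and, for $m=1$, the term in $T_1\mathcal V$. The second sum, or $T_1^2/2$ when $m=1$, produces the missing terms together with $(m-3)z^{m-3}\mathcal V$.

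Since $A'=2\sum B_iz^{2i+2}$, we also have
$$\mathcal B_m\mathcal V=\mathcal V(\mathcal B_m+z^{m-2}A'),\qquad\mathcal P\mathcal V=\mathcal V(\mathcal P+A).$$
Integrating by parts with $\operatorname{CT}\circ\, z\partial_z=0$, we get for $Y\ge2$
$$\mathcal B_mE_Y[f]-\mathcal L_mE_{Y-1}[f]=E_Y[\mathcal B_mf]-E_{Y-1}[\mathcal L_mf].$$
Take $f=Z_j$ and $Y=X-j$, and sum over $j\le J$. By (6), the right side telescopes to $-E_{X-J-1}[\mathcal B_mZ_{J+1}]$. Using $\partial_m=\sum\beta_k\mathcal B_{m+2k}$ gives (7).

Summing $\mathcal PE_Y[f]=E_Y[\mathcal Pf]+(Y-1)E_{Y-1}[f]$ in the same way gives (8). ∎

### 3.3. States and moves

A *state* $\mu$ is a finite multiset of positive odd integers, called its parts. Write $n$ for the number of parts, $|\mu|$ for their sum, and $\partial_\mu=\prod_{p\in\mu}\partial_p$. Call a part *small* if it equals 1 or 3. Let $q$ be the number of small parts, and put
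$$w(\mu)=(q!)^{2/3}.$$
For $f$ of weight $3X$ define
$$f\langle\mu\rangle=2^{X-n}\,\partial_\mu f|_{T=0}.$$
This is homogeneous in $s$ of degree $(3X-|\mu|)/2$. It vanishes unless that number is a nonnegative integer, so we may always assume $n\le3X$.

Below, $K$ denotes a constant that may change from line to line. It never depends on $X$, on $\mu$, or on the monomial in $s$.

**Lemma 7.** *Fix $j\ge0$ and a polynomial $f$ of weight at most $3j$. For $X>j$ and $n\le3X$,*
$$\Big|2^{X-n}\partial_\mu E_{X-j}[f]\big|_{T=0}\Big|\preceq K(1+q)^{3j}(1+n)^{3j/5}X^{-j}R_X.$$
*In particular, the left side is $\preceq Kw(\mu)X^{-2j/5}R_X$.*

*Proof.* Summing over subsets $I$ of the $n$ parts,
$$2^{-n}\partial_\mu\mathcal Vf|_{T=0}=\sum_I2^{-\#I}z^{|\mu|-|\mu_I|}(\partial_{\mu_I}f)(-2[z]).$$
Only subsets with $|\mu_I|\le3j$ contribute. Such a subset has at most $3j$ small parts and at most $3j/5$ other parts. So there are at most $(1+q)^{3j}(1+n)^{3j/5}$ of them.

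We have $A^{-Y}=(3/2)^Y\sum_k[Q^Y]_kz^{2k-3Y}$. Hence each subset contributes at most $3^X\Gamma(X-j)P(s)Q^{X-j}$, for one fixed polynomial $P$. If $j=0$, then $P$ is constant. If $j\ge1$, use $P\preceq KQ$, which holds by Theorem 1. ∎

Let $\mu$ be nonempty with **smallest** part $m$, and let $k\ge0$. Put $M=m+2k$. Define moves $\mu\to\mu'$ as follows.

* **Join.** Replace $m$ and another part $p$ by $M+p-3$, with coefficient $p$. This move is omitted if $M=p=1$.
* **Cut.** Replace $m$ by an ordered pair $(p,r)$ with $p+r=M-3$, with coefficient $2$.
* **Deletion.** If $M=3$, delete $m$, with coefficient $1/8$. If $M=1$, delete $m$ and an unordered pair of other parts equal to 1, with coefficient $1/4$.

Let $t_k(\mu,\mu')$ be the total coefficient of the moves leading to $\mu'$. Every such $\mu'$ has sum $W_k=|\mu|+2k-3$. Apply to (7) the derivatives for the remaining parts of $\mu$, and set $T=0$. Since $\beta_k\succeq0$, Lemma 7 gives
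$$|\mathcal E_X\langle\mu\rangle|\preceq\sum_k\beta_k\sum_{\mu'}t_k(\mu,\mu')\,|\mathcal E_{X-1}\langle\mu'\rangle|+Kw(\mu)X^{-2J/5}R_X. \tag{9}$$

**Lemma 8.** *There is an absolute constant $c_0>0$ such that*
$$\sum_{\mu'}t_k(\mu,\mu')\,w(\mu')\le(W_k+c_0-q/6)\,w(\mu).$$

*Proof.* The cuts and joins, including the omitted joins, have total coefficient $|\mu|-m+\max(M-3,0)\le W_k+2$.

Every move removes the smallest part, and $0!=1!$. So $w$ can increase only under a cut into two small parts. There are at most two such cuts, and each multiplies $w$ by at most $(q+2)^{2/3}$.

If $q\ge2$, each of the $q-1$ joins with a small part is either omitted or multiplies $w$ by at most $2^{-2/3}<2/3$. These joins save at least $(q-1)w(\mu)/3$.

The deletions contribute at most $w(\mu)/8$, because $(q-1)(q-2)\le\big(q(q-1)(q-2)\big)^{2/3}$ for $q\ge3$.

The sum is therefore at most
$$\big(W_k+3+4(q+2)^{2/3}-(q-1)/3\big)\,w(\mu),$$
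which implies the claim. ∎

## 4. The error estimate

**Proposition 9.** *For every $N\ge1$ and every sufficiently large $J$, there is a constant $K$ such that, for all large $X$ and all states $\mu$,*
$$|\mathcal E_X\langle\mu\rangle|\preceq Kw(\mu)X^{-N}R_X. \tag{10}$$

We prove this in four steps of increasing generality.

### Step 1: $s=0$ and $n=1$

Here $\mu=(3X)$ and $X=2g-1$. The formula $\int_{\overline{\mathcal M}_{g,1}}\psi_1^{3g-2}=1/(24^gg!)$ gives
$$\partial_{3X}Z_X^0=\frac{(6g-3)!!}{24^gg!}. \tag{11}$$
Define numbers $e_j$ by $Z_j^0(-2[z])=e_jz^{-3j}$. For $X>J$,
$$\partial_{3X}\widetilde Z_X^0=\frac1{2\pi}\sum_{j\le J}e_j\,(3/2)^{X-j}\,\Gamma(X-j). \tag{12}$$

Put $x=z^2/2$. Let $u(x)$ be the Airy function with $u''=2xu$ and $u\sim z^{-1/2}e^{-z^3/3}$. Kontsevich's determinant formula [Ko, §4], for $2\times2$ matrices, is the identity of asymptotic series
$$\frac{u(x_1)u'(x_2)-u'(x_1)u(x_2)}{z_1-z_2}\sim\frac{e^{-(z_1^3+z_2^3)/3}}{\sqrt{z_1z_2}}\sum_jZ_j^0(-[z_1]-[z_2]).$$
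On the diagonal it gives
$$\rho(x):=u'^2-2xu^2\sim z^{-2}e^{-2z^3/3}\sum_je_jz^{-3j}.$$
Integrating the truncated expansion and its remainder, we get
$$I_X:=\int_0^\infty(2x)^{3X/2}\rho(x)\,dx=\frac13\sum_{j\le J}e_j\Big(\frac32\Big)^{X-j}\Gamma(X-j)+O\Big(\Big(\frac32\Big)^X\Gamma(X-J-1)\Big). \tag{13}$$

From $\rho'=-2u^2$ we get $\rho'''=8x\rho'-4\rho$. Integration by parts then gives
$$\frac{I_X}{I_{X-2}}=\frac{3X(3X-2)(3X-4)}{12(X+1)}.$$
The numbers (11) satisfy the same recurrence, so they are a constant multiple of $I_X$. By Stirling's formula they are asymptotic to $\frac1{2\pi}(3/2)^X\Gamma(X)$. Hence they equal $\frac3{2\pi}I_X$. Comparing (12) with (13) proves (10) when $J+1\ge N$.

### Step 2: $s=0$ and any $n$

Now $|\mu|=3X$, only $k=0$ occurs, and $W_0=3(X-1)=R^0_X/R^0_{X-1}$. Put $\gamma=4(N+c_0+2)$. Define
$$U_X(\mu)=w(\mu)X^{-N}e^{\gamma n/X}\qquad(n\ge2),$$
and let $U_X(\mu)$ be half of this expression when $n=1$. We claim that, for $n\ge2$ and large $X$,
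$$\Theta:=\frac1{W_0}\sum_{\mu'}t_0(\mu,\mu')\frac{U_{X-1}(\mu')}{U_X(\mu)}\le1-\frac1X. \tag{14}$$

A cut multiplies $X^{-N}e^{\gamma n/X}$ by $r_+$, and any other move multiplies it by at most $r_-$, where
$$r_\pm=1+\frac{N+\gamma(n/X\pm1)}X+O(X^{-2}).$$
If $q\ge q_0$, Lemma 8 gives
$$\Theta\le1+\frac{N+4\gamma+c_0/3-q_0/18}X+O(X^{-2}).$$
This proves (14) for $q\ge q_0$, once $q_0$ is a large enough constant.

Suppose $q<q_0$. Then $n\le3X/5+q_0$. Since $m\le3X/n$, the cuts have total coefficient at most $W_0/n$. At most two of them increase $w$, each by a bounded factor. By Lemma 8,
$$\Theta\le r_-\Big(1+\frac{c_0}{W_0}\Big)+(r_+-r_-)\Big(\frac1n+O(X^{-1})\Big)=1+\frac{N+c_0/3+\gamma(n/X+2/n-1)}X+O(X^{-2}).$$
For $3\le n\le3X/5+q_0$ and large $X$, convexity in $n$ gives $n/X+2/n\le3/4$. So (14) holds by the choice of $\gamma$.

If $n=2$, the cuts have total coefficient at most $W_0/2$, and the join leads to a one-part state, where $U$ is halved. Hence $\Theta\le3/4+O(1/X)$. This proves (14).

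Take $2J/5\ge N+1$. By (9) and (14), for $n\ge2$ the bound
$$|\mathcal E^0_X\langle\mu\rangle|\le C\,U_X(\mu)R^0_X$$
follows from the same bound at $X-1$, provided $C$ is a large constant. Step 1 supplies the bound for $n=1$. Enlarging $C$ covers the finitely many states at the initial value of $X$. Since $e^{\gamma n/X}\le e^{3\gamma}$, this proves (10) for $s=0$.

### Step 3: degree less than a fixed $h$

We have $\Delta\mathcal V=\mathcal V(\Delta+A^0-A)$. By the binomial series,
$$\sum_r\frac{\Gamma(Y+r)}{r!}\frac{(A^0-A)^r}{(A^0)^{Y+r}}=\frac{\Gamma(Y)}{A^Y}.$$
Also $\Delta^rZ_j^0=0$ for $r>j$, by weight. Therefore
$$\sum_r\frac{\Delta^r}{r!}\widetilde Z^0_{X+r}=\frac1{4\pi}\sum_{\substack{i,r\ge0\\ i+r\le J}}E_{X-i}\Big[\frac{\Delta^r}{r!}Z^0_{i+r}\Big].$$
By (5), $\widetilde Z_X$ is the sum on the right taken over $i\le J$ and all $r$. In degree less than $h$, only $r<h$ occurs. In these degrees, then, $\mathcal E_X$ differs from
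$$\sum_{r<h}\frac{\Delta^r}{r!}\mathcal E^0_{X+r} \tag{15}$$
by finitely many terms with $i>J-h$. For large $J$, these terms satisfy (10) by Lemma 7.

Evaluate (15) at $\mu$. Each coefficient of degree less than $h$ is a fixed linear combination of numbers $\mathcal E^0_{X+r}\langle\mu\cup\nu\rangle$, where all parts of $\nu$ are at least 5. Thus $w(\mu\cup\nu)=w(\mu)$. Step 2, with exponent $N+h$, bounds these numbers by $Kw(\mu)X^{-N}3^X\Gamma(X)$. Since $Q^X\succeq Q$ and $Q$ has strictly positive coefficients, (10) holds in degrees less than $h$.

### Step 4: all degrees

Choose an integer $h$ with
$$2h\ge c_0+6N+22,$$
and put $N'=N+h+1$. Take $J$ so large that $2J/5\ge N'$ and Step 3 holds with exponent $N'$. Let $G$ be as in Lemma 5. Its coefficients in degrees at least $h$ are strictly positive, and $\theta G\succeq hG$.

Fix a large $X_0$. Let $C_X\ge0$ be the least constant such that
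$$|\mathcal E_Y\langle\mu\rangle|\preceq C_X\,w(\mu)\,Y^{-N}GR_Y \tag{16}$$
for all $X_0\le Y\le X$ and all nonempty $\mu$ with $3Y-|\mu|\ge2h$. These are finitely many conditions, so $C_X$ is finite. We show that it is bounded. The constants $K$ below do not depend on $C_X$.

Let $X>X_0$. By (16) and Step 3, for $Y\in\{X-1,X\}$ and every nonempty $\mu$,
$$|\mathcal E_Y\langle\mu\rangle|\preceq w(\mu)\big(C_XY^{-N}G+KX^{-N'}\big)R_Y. \tag{17}$$

For the empty state, set $T=0$ in (8). The term $\mathcal P\mathcal E_X$ involves only one-part states, for which $w=1$. We use (17), Lemma 7, $|\Phi_{5/2}|\preceq Q$ and $QR_X=3(X-1)Q^2R_{X-1}$. With Lemma 5(1), they give
$$|\mathcal E_{X-1}\langle\varnothing\rangle|\preceq\big(21\,C_XX^{-N}G+KX^{-N'}\big)R_{X-1}. \tag{18}$$

Now let $\mu$ be nonempty, with $D=(3X-|\mu|)/2\ge h$. Put $S=G\beta R_{X-1}$, and insert (17) and (18) into the degree $D$ part of (9). There $\mathcal E_{X-1}\langle\mu'\rangle$ has degree $D-k$, and $W_k=3(X-1)-2(D-k)$. There are three contributions.

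**(a) The first term of (17).** By Lemma 8, this contributes at most
$$w(\mu)\,C_X(X-1)^{-N}\Big[\beta\big(3(X-1)-2\theta+c_0\big)(GR_{X-1})\Big]_D.$$
By the Leibniz rule and (4), the series in brackets equals
$$GR_X-2(\theta G)\beta R_{X-1}+c_0S\ \preceq\ GR_X-(2h-c_0)S.$$
For large $X$ we have $(X-1)^{-N}\le X^{-N}\big(1+\frac{2N}{X-1}\big)$. Also $GR_X\preceq3(X-1)S$ by (4). By the choice of $h$, the contribution is at most
$$w(\mu)\,C_XX^{-N}\,[GR_X-22S]_D.$$

**(b) The first term of (18).** At most one move leads to the empty state, and its coefficient is less than 1. The contribution is at most $21\,C_XX^{-N}[S]_D$.

**(c) All other terms.** By Lemma 8 and (4), they contribute at most $Kw(\mu)X^{1-N'}[\beta R_{X-1}]_D$. Since $D\ge h$, Lemma 5(2) bounds this by $K_*w(\mu)X^{-N}[S]_D$, with $K_*$ independent of $X$.

Adding the three contributions,
$$|\mathcal E_X\langle\mu\rangle|\preceq w(\mu)X^{-N}\big[C_XGR_X-(C_X-K_*)S\big]_D.$$
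If $C_X>K_*$, every inequality (16) with $Y=X$ is strict in degree $D$, so minimality forces $C_X=C_{X-1}$. Hence $C_X\le\max(C_{X-1},K_*)$, and $C_X$ is bounded.

Now (17), (18) and Lemma 5(1) give (10). This proves Proposition 9. ∎

## 5. Proofs of the asymptotic theorems

**Proof of Theorem 3.** Fix $n$. For $f$ of weight $3X$, let $\|f\|$ be the least $C$ such that $|f\langle\mu\rangle|\preceq C\,3^XQ^X$ for all $\mu$ with at most $n$ parts. The Leibniz rule gives $\|ff'\|\le2^n\|f\|\,\|f'\|$. In this proof, $O(\cdot)$ refers to this seminorm.

Since $n$ is fixed, $w$ is bounded, and Lemma 7 gives $E_{X-j}[Z_j]=O(\Gamma(X-j))$. Apply Proposition 9 with a large truncation order and discard the surplus terms. For every $J\ge0$ we obtain
$$Z_X=\frac1{4\pi}\sum_{j\le J}E_{X-j}[Z_j]+O\big(\Gamma(X-J-1)\big). \tag{19}$$
In particular, $\|F_X\|\le\|Z_X\|\le K\Gamma(X)$ for all $X\ge1$.

It remains to pass from $Z$ to $F$. For $X>3J$ we claim that
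$$0\preceq Z_X-\sum_{i=0}^JZ_iF_{X-i}\preceq\sum_{J<i<X-J}Z_iZ_{X-i}. \tag{20}$$
Indeed, $Z_X$ is the sum of the products $\prod F_j^{a_j}/a_j!$ with $\sum ja_j=X$. Those containing a factor of index at least $X-J$ add up to $\sum_{i\le J}Z_iF_{X-i}$. Every other product has a subproduct of total index strictly between $J$ and $X-J$. To find one, take a factor of index greater than $J$ if there is one, and otherwise collect factors until their total index first exceeds $J$. This proves (20).

The two extreme terms on the right of (20) are $O(\Gamma(X-J-1))$. By log-convexity of $\Gamma$, each of the fewer than $X$ other terms is $O(\Gamma(X-J-2))$. Thus
$$Z_X=\sum_{i\le J}Z_iF_{X-i}+O\big(\Gamma(X-J-1)\big).$$
Write $1/Z=\sum\hbar^i\bar Z_i$. Convolving the last formula with $\bar Z_0,\dots,\bar Z_J$ gives
$$F_X=\sum_{i\le J}\bar Z_iZ_{X-i}+O\big(\Gamma(X-J-1)\big).$$
Insert (19) and use $H_j=\sum_i\bar Z_i\,\mathcal VZ_{j-i}$. The result is
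$$F_X=\frac1{4\pi}\sum_{j\le J}\Gamma(X-j)\operatorname{CT}\big(A^{j-X}H_j\big)+O\big(\Gamma(X-J-1)\big).$$
Evaluating at $\mu=(m_1,\dots,m_n)$ proves the theorem for large $X$. Since $Q^X$ has strictly positive coefficients, enlarging $K$ covers the finitely many remaining values. ∎

**Proof of Theorem 2.** Put
$$P_g(d)=4^g\prod(2d_i+1)!!\int_{\overline{\mathcal M}_{g,n}}e^{s\kappa}\psi^d.$$
The assertion is
$$\big|\pi P_g(d)-[R_X]_D\big|\preceq\frac Kg\,[R_X]_D. \tag{21}$$
For $n\le n_0$, this is Theorem 3 with $J=0$. It suffices to show that adding a point with exponent $e+1\ge1$ preserves (21) with the same $K$.

Let $\varphi$ be the map forgetting the last point. By [AC],
$$\kappa_a=\varphi^*\kappa_a+\psi_{n+1}^a,\qquad\varphi_*(\psi^d\psi_{n+1}^{e+1})=\psi^d\kappa_e,\qquad\kappa_0=X.$$
Let $\eta=\exp(\sum s_a)$. These formulas give
$$P_g(d,e+1)=(2e+3)!!\,\mathcal D_eP_g(d),\qquad\mathcal D_e=\sum_{k\ge0}[\eta]_k\frac\partial{\partial s_{e+k}},$$
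where $\partial/\partial s_0$ means multiplication by $X$. The operator $\mathcal D_e$ preserves $\preceq$ and lowers degree by $e$. So it is enough to prove
$$(2e+3)!!\,\mathcal D_eR_X=R_{X+1}. \tag{22}$$

We have $\Phi_{5/2}=\sum_i3[\eta^{-1}]_i/(2i+3)!!$ and $\partial[\eta^{-1}]_i/\partial s_a=-[\eta^{-1}]_{i-a}$.

For $e\ge1$, the derivation $\mathcal D_e$ therefore sends $\Phi_{5/2}$ to $-3/(2e+3)!!$. This gives (22).

For $e=0$, the derivation $\mathcal D_0-X$ sends $\Phi_{5/2}$ to $\Phi_{5/2}-1$. Hence $\mathcal D_0R_X=XQR_X=R_{X+1}/3$, which is again (22). ∎

**Proof of Corollary 4.** The function $\phi(v)=\sum_k[\Phi_{5/2}]_kv^k$ is entire. By Theorem 1, $-\log\phi$ is a nonzero series with nonnegative coefficients. Let $v_1\le\infty$ be its radius of convergence. If $v_1$ is finite, it is a zero of $\phi$, by Pringsheim's theorem. In either case $\lambda(v)=-\frac23v\phi'(v)/\phi(v)$ increases from $0$ to $\infty$ on $(0,v_1)$, with positive derivative.

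Since $A'(z)=2z^2\phi(z^2)\big(1-\lambda(z^2)\big)$, the point $z_0$ is determined by $\lambda(z_0^2)=1$, and $A''(z_0)<0$.

The numbers $\phi(z_0^2)\,[Q]_k\,z_0^{2k}$, for $k\ge0$, form a probability distribution with exponential tails. Its mean is $3/2$, and its variance is $\sigma^2=z_0^2|A''(z_0)|/(4A(z_0))$. By Theorem 1, its support is the monoid generated by $\{a:s_a>0\}$, so its span is $\delta$.

Apply the local Edgeworth expansion [Pe, Chapter VII] to a sum of $X$ independent copies, at the point $D=3X/2+O(1)$. The first correction is $X^{-1/2}$ times an odd polynomial evaluated at a point of size $O(X^{-1/2})$. Therefore
$$[Q^X]_D=\frac{\delta\,\phi(z_0^2)^{-X}z_0^{-2D}}{\sigma\sqrt{2\pi X}}\,\big(1+O(1/X)\big).$$
The coefficientwise inequality (21) may be evaluated at $s_a\ge0$. Substituting the last formula, with $2D=3X-\sum(2d_i+1)$, gives the corollary. ∎
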